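# A short proof of the Berge–Grong spectral gap estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berge and Grong proved a Lichnerowicz estimate for sub-Laplacians that requires neither the Yang–Mills condition nor an integrable or totally geodesic vertical bundle. We prove their theorem directly from the definitions, in the same generality and with the same constants. The proof applies the divergence theorem to three explicit vector fields. It needs no Weitzenböck formula, no Laplacian or adjoint operators on tensors, and no curvature identities. The curvature tensor enters only through the definition of the horizontal Ricci curvature.

## 1. The theorem

Let $(M,g)$ be a compact connected Riemannian manifold without boundary, with Levi-Civita connection $\nabla^g$. Let $TM=H\oplus V$ be an orthogonal splitting into a *horizontal* bundle of rank $n$ and a *vertical* bundle, and write $Y=Y_H+Y_V$. We use local orthonormal frames $(e_i)$ of $H$ and $(e_a)$ of $V$. The indices $i,j$ are horizontal, $a$ is vertical, and $\sum$ runs over all indices that follow it.

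The sub-Laplacian is
$$Lf=\operatorname{div}\,(\operatorname{grad}f)_H .$$
As in [BG], we assume that $H$ is bracket-generating. Then $L+\lambda$ is hypoelliptic for every constant $\lambda$ by Hörmander's theorem [Hö], so eigenfunctions are smooth.

We assume that, for all horizontal fields $X$ and vertical fields $Z$,

* **(A)** $(\mathcal L_Zg)(X,X)=0$;
* **(B)** $\sum\langle [Z,[X,e_i]_V],e_i\rangle=0$;
* **(C)** $\sum(\mathcal L_Xg)(e_a,e_a)=0$.

These are assumptions (A), (B) and (C) of [BG]. There (B) is written $\operatorname{tr}\bar{\mathcal R}(v,\mathcal R(v,\cdot))=0$, with $v=X+Z$.

Choose any metric connection $\nabla^V$ on $V$ and set
$$\nabla_YU=(\nabla^g_{Y_H}U_H)_H+[Y_V,U_H]_H+\nabla^V_YU_V. \tag{1}$$
Let $T$ and $R$ be the torsion and curvature of $\nabla$, and write $\nabla_i=\nabla_{e_i}$. For $x\in H$ and $y\in TM$, put
$$\operatorname{Ric}(x)=\sum\langle R(e_i,x)x,e_i\rangle,\qquad By=\sum\big((\nabla_iT)(e_i,y)-T(e_i,T(e_i,y))\big).$$

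Let $\rho_1,\rho_2>0$ and $\kappa_1,\kappa_2,\kappa_3\ge0$. Assume that every covector $\alpha=\langle x+z,\cdot\rangle$, with $x\in H$ and $z\in V$, satisfies

* **(H1)** $\operatorname{Ric}(x)\ge\rho_1|x|^2$;
* **(H2)** $\sum\alpha(T(e_i,e_j))^2\ge\rho_2|z|^2$;
* **(H3)** $\sum\langle T(e_i,x),e_a\rangle^2\le\kappa_1|x|^2$;
* **(H4)** $\alpha(Bx)\le2\kappa_2|x||z|$;
* **(H5)** $\sum\alpha(T(e_i,e_a))^2-\alpha(Bz)\le\kappa_3|z|^2$.

These are the bounds of [BG] on $\operatorname{Ric}$, $\iota_T$, $S$, $\iota_B$ and $\mathscr W$ respectively, written in a frame. In the last two, [BG] bounds the absolute value of the left side. We need only the upper bound.

**Theorem** (Berge–Grong [BG, Theorem 2.1]). *Under these assumptions, let $\lambda>0$ be an eigenvalue of $-L$, and put $s=\sqrt{\kappa_1(\lambda+\kappa_3)}$. Then*
$$\rho_1-\frac{n-1}{n}\lambda\ \le\ \frac{(s+2\kappa_2)(3s+2\kappa_2)}{\rho_2}. \tag{2}$$
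*In particular, if $\rho_1\rho_2-4\kappa_2^2-3\kappa_1\kappa_3-8\kappa_2\sqrt{\kappa_1\kappa_3}>0$, then*
$$\lambda\ \ge\ \left(\sqrt{\frac ND+\Big(\frac{4\kappa_2\sqrt{\kappa_1}}{D}\Big)^2}-\frac{4\kappa_2\sqrt{\kappa_1}}{D}\right)^2-\kappa_3, \tag{3}$$
*where*
$$N=\rho_1\rho_2-4\kappa_2^2+\tfrac{n-1}{n}\rho_2\kappa_3,\qquad D=\tfrac{n-1}{n}\rho_2+3\kappa_1 .$$

Taking $\lambda=-\lambda_1$, where $\lambda_1$ is the first nonzero eigenvalue of $L$, gives the statement in [BG].

## 2. Earlier work and what is new

Lichnerowicz [Li] proved that $\lambda\ge n\rho_1/(n-1)$ when $H=TM$. Greenleaf [Gr] proved a CR analogue. Hladky [Hl] obtained bounds on step-two sub-Riemannian manifolds from integrated Bochner formulas. Baudoin and Kim [BK] used a Bochner–Weitzenböck formula to prove (3) with $\kappa_2=\kappa_3=0$ on Yang–Mills manifolds with transverse symmetries. They also showed that this bound is sharp on the complex and quaternionic Hopf fibrations.

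More recently, Baudoin and Yang [BY] derived Bochner formulas and eigenvalue bounds without assuming (A) or (C). They assume that $V$ is integrable, and their constants are different.

To my knowledge, the only previous proof of the full theorem is that of [BG]. In the numbering of the arXiv version, it rests on four ingredients:

1. The rough sub-Laplacian on tensors and its factorization through a formal adjoint, quoted from Grong and Thalmaier [GT] (Lemma 2.5(a)).
2. A Weitzenböck formula with torsion for $L\,df-d\,Lf$, also quoted from [GT] (Lemma 2.5(b)).
3. The first Bianchi identity with torsion, used to show that the Ricci tensor is symmetric and has no mixed part (Lemma 2.4).
4. Integrations by parts on tensors that rearrange the torsion terms of the Weitzenböck formula (Lemma 2.6).

**The contribution of this note is a self-contained proof that dispenses with these four ingredients.** It comes from two observations. Let $X$ and $Z$ be the horizontal and vertical parts of $\operatorname{grad}f$, and put $JY=\sum df(T(e_i,Y))\,e_i$.

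First, Bochner's method computes the divergences of
$$\tfrac12(\operatorname{grad}|X|^2)_H=\nabla_XX-JX,\qquad \tfrac12(\operatorname{grad}|Z|^2)_H=\nabla_ZX-JZ .$$
In these differences the cross terms add up, and they must be dealt with afterwards. We use instead the three fields
$$\nabla_ZX+JZ,\qquad JX,\qquad \nabla_XX .$$
In the divergence of the first, the cross terms cancel pointwise and the expression in (H5) appears at once. The divergence of the last contains no derivative of the torsion.

Second, computing $\operatorname{div}\nabla_ZX$ requires no curvature. The formula is the horizontal trace of the Jacobi identity, and (B) says precisely that the one extra term in this trace vanishes.

Several elements are borrowed. The use of $\operatorname{div}\nabla_XX$ goes back to Yano [Ya] in the Riemannian case. Versions of the identity in Step 2 below appear in [Hl], [BK] and [BG]. After integration, our three identities are equivalent to those of [BG, Lemma 2.6] for an eigenfunction, and our use of Cauchy–Schwarz follows [BG, Lemma 2.7]. None of these results is assumed below.

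## 3. Proof

### 3.1. The connection

By (1), $\nabla$ preserves $H$ and $V$. It is also metric. The only case that is not immediate is $Z|X|^2=2\langle[Z,X],X\rangle$ for $Z$ vertical and $X$ horizontal, and this is (A).

Splitting two vector fields $Y,U$ into their components and using (1), we get
$$[Y,U]_H=\nabla_YU_H-\nabla_UY_H+[Y_V,U_V]_H. \tag{4}$$
In particular, **$T(e_i,Y)$ is vertical for every $Y$.**

Next, for every vector field $Y$ and every orthonormal frame of $H$,
$$\operatorname{div}Y_H=\sum\langle\nabla_iY,e_i\rangle=\sum\langle[e_i,Y],e_i\rangle. \tag{5}$$
The first equality holds because the remaining part $\sum\langle\nabla^g_{e_a}Y_H,e_a\rangle$ of the divergence vanishes by (C). The second follows from (4) and $\langle\nabla_Ye_i,e_i\rangle=0$.

We compute at an arbitrary point $p$, in an orthonormal frame of $H$ with $\nabla e_i=0$ at $p$. Such a frame is obtained by parallel transport along coordinate rays from $p$. At $p$ we then have $[e_i,Y]=\nabla_iY-T(e_i,Y)$.

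### 3.2. The divergences

Let $Lf=-\lambda f$ with $f\neq0$ real, and write $\operatorname{grad}f=X+Z$ with $X$ horizontal and $Z$ vertical. Thus $\operatorname{div}X=-\lambda f$. Put
$$h_{ij}=\langle\nabla_iX,e_j\rangle,\qquad \omega_{ij}=df(T(e_i,e_j)),$$
and define vertical vectors $P_i$ and $Q_i$ by
$$\langle P_i,v\rangle=\langle\nabla_vX,e_i\rangle,\qquad \langle Q_i,v\rangle=df(T(e_i,v))\qquad(v\in V).$$
The definition of torsion gives $df(T(u,v))=\langle\nabla_v\operatorname{grad}f,u\rangle-\langle\nabla_u\operatorname{grad}f,v\rangle$. Hence
$$\omega_{ij}=h_{ji}-h_{ij},\qquad \nabla_iZ=P_i-Q_i. \tag{6}$$
For a vector field $Y$, set
$$JY=\sum df(T(e_i,Y))\,e_i,\qquad c(Y)=\sum\langle P_i,T(e_i,Y)\rangle .$$

**Lemma.** *The following identities hold on $M$:*
$$\operatorname{div}\nabla_XX=-\lambda|X|^2+\operatorname{Ric}(X)+\sum h_{ij}h_{ji}-c(X), \tag{7}$$
$$\operatorname{div}\nabla_ZX=-\lambda|Z|^2+\sum\langle P_i,\nabla_iZ\rangle-c(Z), \tag{8}$$
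$$\operatorname{div}JY=df(BY)+\sum df(T(e_i,\nabla_iY))+c(Y). \tag{9}$$

*Proof.* Every term is independent of the frame, so it suffices to check the identities at $p$.

*Identity (7) is the definition of $\operatorname{Ric}$.* Pair
$$\nabla_i\nabla_XX=\nabla_X\nabla_iX+R(e_i,X)X+\nabla_{[e_i,X]}X$$
with $e_i$ and sum. By (5),
$$\operatorname{div}\nabla_XX=X(\operatorname{div}X)+\operatorname{Ric}(X)+\sum\langle\nabla_{[e_i,X]}X,e_i\rangle .$$
Now substitute $\operatorname{div}X=-\lambda f$ and $[e_i,X]=\nabla_iX-T(e_i,X)$.

*Identity (8) is the Jacobi identity.* Since $\nabla_ZX=[Z,X]_H$, formula (5) gives
$$\operatorname{div}\nabla_ZX=\sum\langle[e_i,[Z,X]],e_i\rangle=\sum\langle[Z,[e_i,X]],e_i\rangle+\sum\langle[[e_i,Z],X],e_i\rangle .$$
Expand the outer brackets by (4), and then use (5), (B) and $Z_H=0$:
$$\sum\langle[Z,[e_i,X]],e_i\rangle=Z\Big(\sum\langle[e_i,X],e_i\rangle\Big)+\sum\langle[Z,[e_i,X]_V],e_i\rangle=Z(\operatorname{div}X),$$
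$$\sum\langle[[e_i,Z],X],e_i\rangle=\sum\langle\nabla_{[e_i,Z]}X,e_i\rangle-X\Big(\sum\langle[e_i,Z],e_i\rangle\Big)=\sum\langle\nabla_{[e_i,Z]}X,e_i\rangle .$$
Now substitute $\operatorname{div}X=-\lambda f$ and $[e_i,Z]=\nabla_iZ-T(e_i,Z)$.

*Identity (9) is the product rule.* Since $T(e_i,Y)$ is vertical, (5) gives
$$\operatorname{div}JY=\sum\Big(\langle\nabla_iZ,T(e_i,Y)\rangle+df\big((\nabla_iT)(e_i,Y)\big)+df\big(T(e_i,\nabla_iY)\big)\Big).$$
By (6), the first terms sum to $c(Y)-\sum df\big(T(e_i,T(e_i,Y))\big)$. The definition of $B$ now gives (9). ∎

### 3.3. Integration

Write $|P|^2=\sum|P_i|^2$, $|Q|^2=\sum|Q_i|^2$ and $|\omega|^2=\sum\omega_{ij}^2$. Let $\|\cdot\|$ be the $L^2$ norm for the Riemannian density. Normalize $f$ so that $\|X\|=1$. Then $\|Lf\|^2=\lambda^2\|f\|^2=\lambda\|X\|^2=\lambda$.

**Step 1: the field $\nabla_ZX+JZ$.** Add (8) to (9) with $Y=Z$. The terms $c(Z)$ cancel, and $\sum\langle P_i+Q_i,\nabla_iZ\rangle=|P|^2-|Q|^2$ by (6). So by (H5) with $\alpha=df$,
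$$\operatorname{div}(\nabla_ZX+JZ)=|P|^2-\lambda|Z|^2-\big(|Q|^2-df(BZ)\big)\ \ge\ |P|^2-(\lambda+\kappa_3)|Z|^2 .$$
Integrating gives $\|P\|^2\le(\lambda+\kappa_3)\|Z\|^2$. By Cauchy–Schwarz and (H3),
$$\int c(X)\le\sqrt{\kappa_1}\,\|P\|\le s\|Z\|. \tag{10}$$

**Step 2: the field $JX$.** For $Y=X$, the middle term of (9) is $\sum h_{ij}\omega_{ij}$, which equals $-\frac12|\omega|^2$ by (6). Integrate (9), and use (H2), (H4) and (10):
$$\tfrac12\rho_2\|Z\|^2\le\tfrac12\|\omega\|^2=\int\big(df(BX)+c(X)\big)\le(s+2\kappa_2)\|Z\|. \tag{11}$$
Hence $\|Z\|\le2(s+2\kappa_2)/\rho_2$, a bound that also holds when $Z=0$.

**Step 3: the field $\nabla_XX$.** By (5), $\sum h_{ii}=Lf$. Therefore
$$\sum h_{ij}h_{ji}=\tfrac14\sum(h_{ij}+h_{ji})^2-\tfrac14|\omega|^2\ \ge\ \tfrac1n(Lf)^2-\tfrac14|\omega|^2 .$$
Integrate (7), and use (H1), (10), (11) and the bound on $\|Z\|$:
$$\rho_1-\frac{n-1}{n}\lambda\ \le\ \frac14\|\omega\|^2+\int c(X)\ \le\ \frac{3s+2\kappa_2}{2}\,\|Z\|\ \le\ \frac{(3s+2\kappa_2)(s+2\kappa_2)}{\rho_2}.$$
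This is (2).

Finally, put $r=\sqrt{\lambda+\kappa_3}$, so that $s=\sqrt{\kappa_1}\,r$. Then (2) reads
$$Dr^2+8\kappa_2\sqrt{\kappa_1}\,r\ge N .$$
The positivity assumption in the theorem gives $N>0$. It follows that $D>0$, since $D=0$ would force $\kappa_1=0$ and make the left side vanish. With $b=4\kappa_2\sqrt{\kappa_1}/D$, we obtain $r\ge\sqrt{N/D+b^2}-b>0$. Squaring gives (3). ∎

## 4. A variant

Formula (8) contains no derivative of $T$. Using it alone in Step 1, we can replace (H5) by a bound on the second fundamental form of $V$.

**Proposition.** *Replace (H5) by the assumption that $\sum(\mathcal L_{e_i}g)(z,e_a)^2\le4\sigma^2|z|^2$ for all $z\in V$, where $\sigma\ge0$. Then (2) holds with $s=\sqrt{\kappa_1}\,\big(\sigma+\sqrt{\lambda+\sigma^2}\big)$.*

*Proof.* Since $\nabla$ is metric and preserves the splitting,
$$(\mathcal L_{e_i}g)(Z,e_a)=\langle T(e_i,Z),e_a\rangle+\langle Z,T(e_i,e_a)\rangle=\langle T(e_i,Z)+Q_i,e_a\rangle .$$
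Integrating (8) and using (6), we get
$$\|P\|^2=\lambda\|Z\|^2+\int\sum\langle P_i,T(e_i,Z)+Q_i\rangle\le\lambda\|Z\|^2+2\sigma\|P\|\|Z\| .$$
Thus $\|P\|\le(\sigma+\sqrt{\lambda+\sigma^2})\|Z\|$, which gives (10) with the new value of $s$. Steps 2 and 3 are unchanged. ∎
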